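\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf A quadratic bound for generic unions of multiple points
in every characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We prove the following form of the asymptotic theorem of Alexander and
Hirschowitz. It has a quadratic threshold and makes no assumption on the
singularities or on the characteristic.

\begin{thm}\label{main}
Let $X$ be a geometrically integral projective scheme of dimension $n\ge2$
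over any field, $\LL$ an ample line bundle and $\F$ a torsion-free coherent
sheaf of rank one. There is a constant $C=C(X,\LL,\F)$ such that, for all
$m\ge1$, all $d\ge Cm^2$ and every generic union $Z$ of fat points of
multiplicities at most $m$, the restriction map
$$H^0(X,\F\otimes\LL^d)\longrightarrow H^0(Z,\F\otimes\LL^d|_Z)$$
has maximal rank.
\end{thm}

The fat point $z^\mu$ is the subscheme defined by $\mathfrak m_z^\mu$, where
$X$ is smooth and $\F$ is invertible at $z$. The multiplicities in $Z$ need
not be equal. One may take for $\F$ a line bundle, or the ideal of a fixed
proper subscheme of any dimension.

\begin{cor}\label{cor}
There is $C'=C'(X,\LL,\F)$ such that, if $\deg Z\ge C'm^{2n}$, the map above
has maximal rank for every $d$.
\end{cor}

\begin{rem}
(a) The case $n=1$ has to be excluded, because of the singular curves in
characteristic $p$ exhibited in \cite[\S7]{AH}.

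(b) The threshold is in general at least linear: two $m$-fold points of
$\PP^n$, $m\ge2$, do not have maximal rank in degree $2m-2$. We expect that
$Cm$ always suffices, but we do not prove this.

(c) In characteristic $p$, fat points cannot be replaced by arbitrary finite
schemes. On $\PP^2$, interpolation in degree $d\ge2p-2$ at $r$ generic
Frobenius neighbourhoods is a direct sum of problems with $r$ simple points in
the degrees $\lfloor(d-a-b)/p\rfloor$, $0\le a,b<p$. These degrees are not all
equal, so maximal rank fails for some $r$.
\end{rem}

Alexander and Hirschowitz \cite{AH} proved that a threshold $d_0(m)$ exists
when $\F$ is a line bundle, assuming in positive characteristic that $X$ is
smooth in codimension one. Their induction lowers $m$ by one at a time, and
they state no bound. For the plane, a doubly exponential value appears in
\cite{M}. Exact answers in the plane are known for small multiplicities
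\cite{CM,DJ} and for a square number of equal multiplicities \cite{E}.
Recently OpenAI \cite{O} proved Nagata's conjecture and the eventual
maximality of multipoint Seshadri constants; see Ito \cite{I} for singular
varieties in any characteristic. These results determine a limiting ratio of
degree to multiplicity. They do not decide the rank in a given degree, and we
do not use them. We know of no polynomial bound in the literature in the
generality of \cite{AH}.

Two ideas are taken from \cite{AH}: the differential Horace lemma, and the
production of points of small multiplicity by breaking the divisor to which
the lemma is applied. What we add is a way of producing all the required
multiplicities at once, and of using these points although they remain far
from generic. Sections 2--4 set up the method, \S5 treats the resulting
problems in lower dimension, and \S\S6--7 prove the theorem. A proof of the
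differential lemma is included in \S8.

\medskip
\noindent{\bf Outline of the proof of the theorem}

In degree $t$ we specialise points to a generic hypersurface of degree about
$\sqrt t$, the \emph{front}, fill it exactly, and subtract it. This can be
repeated as long as the multiplicities are small compared with $\sqrt t$. To
reach bounded degree we therefore need a \emph{reserve}: about $u^n$ points of
multiplicity $u$, for each power of two $u<m$.

Such points occur as residuals on the front. During the first $O(m)$ steps we
move them onto hypersurfaces of bounded degree $\delta$, the \emph{carriers},
which are broken off the front. A carrier receives far too many points for
them to be generic, but any $\delta$ of them are generic. This is enough,
because the Horace method finally reduces everything to separate questions on
curves, and we arrange that each curve meets boundedly many points of each
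carrier.

In lower dimension no reserve has to be made. Points reach the front at
different times, so the trace already contains almost all multiplicities.
Finally, the differential lemma lets us put several simple points on each
curve. These move the line bundle through the whole generalised Jacobian,
which is why singularities do no harm.

\section{The differential lemma}

Until \S7 the base field is algebraically closed, and we enlarge it without
comment so that generic objects are defined over it. We fix an integral
variety $X\subset\PP^r$ of dimension $n\ge2$ and a nonzero $0$-regular
coherent subsheaf $\F$ of some $\OO_X(c)$. Bertini's theorems hold in the
following form in every characteristic \cite{J}: a generic hypersurface cuts an
integral variety of dimension at least two in an integral variety, and is
transversal to any given smooth variety.

Put $(X_n,\F_n)=(X,\F)$ and let $(X_{e-1},\F_{e-1})$ be the generic hyperplane
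section of $(X_e,\F_e)$. The hyperplane avoids the associated points of
$\OO(c)/\F_e$, so each $\F_e$ is a $0$-regular subsheaf of $\OO_{X_e}(c)$. Its
Hilbert polynomial $P_e$ has degree $e$, and
$$h^0(\F_e(t))=P_e(t)\quad(t\ge0),\qquad P_e(t)-P_e(t-1)=P_{e-1}(t).$$
Let $X_e^0$ be the open set where $X_e$ is smooth and $\F_e$ is invertible. A
point of multiplicity $j$ on it has degree $v_e(j)=\binom{j+e-1}{e}$, and for
$e,j\ge1$
\begin{equation}\label{v}
\begin{gathered}
j^e/e!\le v_e(j)\le j^e,\qquad v_e(j)-v_e(j-1)=v_{e-1}(j),\\
v_e(j-1)\le(1-1/j)\,v_e(j).
\end{gathered}
\end{equation}

For a hypersurface $H$, the \emph{trace} of a finite scheme $W$ is $W\cap H$,
and its \emph{residual} $\operatorname{Res}W$ is defined by
$(\mathcal I_W:\mathcal I_H)$.

\begin{defn}
Let $H$ be transversal to $X_e^0$ at $z$, with local equation $y$. For
$1\le j\le\mu$ let $D_z(\mu,j)$ be defined by
$\mathfrak m_z^\mu+y^{\mu-j}\mathfrak m_z^{j-1}$, and put $D_z(\mu,0)=z^\mu$.
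We call these schemes \emph{pieces}. The \emph{layers} of $D_z(\mu,j)$ are the
elements of $\{1,\dots,\mu\}\setminus\{j\}$.
\end{defn}

The degree of a piece is the sum of $v_{e-1}$ over its layers. Its trace is
the fat point of $X_e\cap H$ whose multiplicity is the largest layer, and its
residual is obtained by deleting that layer. The next lemma, a case of
\cite[\S\S8--9]{AH}, says that a point arriving on $H$ may give up any one of
its layers first.

\begin{lem}\label{diff}
Let $H=\{h=0\}$ have degree $\gamma$ and not contain $X_e$. Let
$W\subset X_e^0$ be a finite scheme and $z_1,\dots,z_s$ distinct points of
$X_e^0\cap H$ outside $W$. Let $Y_i\subset X_e^0$ be a smooth irreducible
subvariety meeting $H$ transversally at $z_i$, and let $1\le j_i\le\mu_i$.
Suppose that
\begin{enumerate}
\item every section of $\F_e(t)$ vanishing on the trace of
$W\cup\bigcup z_i^{j_i}$ is divisible by $h$;
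\item no nonzero section of $\F_e(t-\gamma)$ vanishes on
$\operatorname{Res}W\cup\bigcup D_{z_i}(\mu_i,j_i)$.
\end{enumerate}
Then, for independent generic points $w_i\in Y_i$, no nonzero section of
$\F_e(t)$ vanishes on $W\cup\bigcup w_i^{\mu_i}$.
\end{lem}

\section{Configurations and candidates}

Fix $\delta\ge1$ and independent generic hypersurfaces $G_1,G_2,\dots$ of
degree $\delta$, the \emph{carriers}.

\begin{defn}
A \emph{configuration} on $X_e$ consists of an integer $\gamma\ge1$, a finite
list of pieces, given by their layers, and a finite ordered list of fat
points, given by their multiplicities and called the \emph{queue}. Each piece
or point bears at most one \emph{label} $\lambda\in\{1,2,\dots\}$.

To \emph{realise} it, take a further generic hypersurface $H$ of degree
$\gamma$, the \emph{front}. Choose distinct supports in $X_e^0$, on $H$ for the
pieces and on $G_\lambda$ for everything labelled $\lambda$, independent and
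generic subject to these conditions. When the prescribed intersection is
finite, any distinct points of it are allowed.

A configuration of total degree $P_e(t)$, $t\ge0$, is a \emph{candidate in
degree $t$}. It is \emph{winning} if, for every realisation, no nonzero section
of $\F_e(t)$ vanishes on it.
\end{defn}

Finite intersections occur for labelled points when $e=1$ and for labelled
pieces when $e=2$. They have at least $\delta$ and $\gamma\delta$ elements
respectively, and we shall never need more.

\begin{lem}\label{erase}
If there are no pieces and each label occurs at most $\delta$ times, the
supports of a realisation are independent generic points of $X_e$. If moreover
all the points are simple, such a candidate is winning.
\end{lem}

\begin{proof}
Any $s\le\delta$ distinct points impose independent conditions on forms of
degree $\delta$. So the variety of tuples $(G,z_1,\dots,z_s)$, with distinct
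$z_i\in G\cap X_e^0$, is irreducible and dominates $X_e^s$. For each label, a
realisation gives its generic point, by a dimension count. The last assertion
holds because $\F_e$ is torsion-free.
\end{proof}

\begin{lem}[Breaking the front]\label{break}
Let $e\ge2$ and $\gamma\ge3$. Replace the front by a union of independent
generic hypersurfaces of total degree $\gamma$, and distribute the pieces among
them at will. This does not increase the rank of the evaluation map of
$H^0(\F_e(t))$ on a realisation, or on its trace.
\end{lem}

\begin{proof}
Fix the carriers and the supports of the queue. For the $i$th piece put
$Y_i=X_e^0\cap G_\lambda$ if it has label $\lambda$, and $Y_i=X_e^0$ if it has
none. Let $S$ parametrise hypersurfaces $H$ of degree $\gamma$ together with
distinct points $z_i$, away from the queue, at which $H$ meets $Y_i$
transversally. The pieces and their traces form flat families over $S$, so by
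semicontinuity it suffices to show that $S$ is irreducible. As $S$ is smooth
over $|\OO_{\PP^r}(\gamma)|$, we need only consider its generic fibre. By
Bertini this is irreducible if $e\ge3$.

For $e=2$, let $\Gamma$ be the union of the integral curves
$\Gamma_\lambda=X_2\cap G_\lambda$ in use. It is enough to show that the Galois
group of the generic intersection $H\cap\Gamma$ contains the product of the
symmetric groups of the sets $H\cap\Gamma_\lambda$. We follow the method of
\cite{H}. Forms of degree $\gamma\ge3$ separate subschemes of length four.
Hence the group is doubly transitive on each $H\cap\Gamma_\lambda$. For the
same reason some $H_0$ meets $\Gamma$ only at smooth points, and transversally
except at one point of $\Gamma_\lambda$, where the multiplicity is two.

Over the completed local ring at $H_0$, the universal intersection is a
disjoint union of sections and of one local scheme of degree two. The latter
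is regular, since the universal intersection is a projective bundle over
$\Gamma$. Its generic fibre is thus a quadratic field extension, separable by
Bertini. This yields a transposition of $H\cap\Gamma_\lambda$ fixing all other
points of $H\cap\Gamma$, and its conjugates generate the symmetric group.
\end{proof}

\section{Derivatives}

Let $Z$ be a candidate in degree $t\ge\gamma$ on $X_e$, $e\ge2$. Fix integers
$N\ge0$ and $q\ge\mu\ge1$, where $\mu$ bounds all multiplicities and layers.
We describe one \emph{step} of the method. It uses $\gamma$ \emph{bins},
numbered $a=0,\dots,\gamma-1$. Bin $a$ has capacity $P_{e-1}(t-a)$, and a
layer $j$ takes up room $v_{e-1}(j)$.

\medskip
\noindent{\bf Distribution.}
Each piece gives its largest layer to one bin, chosen as follows. List the
pieces by non-increasing largest layer and cut the list into blocks of
$\gamma$, the last possibly smaller. Divide the labelled pieces into
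\emph{types}: by label if $e=2$, and by label and largest layer if $e\ge3$. Cut
each type in the same way into groups of $\gamma$, and let each unlabelled
piece be a group by itself. The pieces are the edges of a bipartite multigraph
between blocks and groups, of maximum degree at most $\gamma$. By K\"onig's
theorem it has a proper edge colouring with $\gamma$ colours, which we use as
the bins. Then:
\begin{itemize}
\item[(D1)] if the trace of all the pieces has degree $\Sigma$, each bin is
loaded by at most $\Sigma/\gamma+\mu^{e-1}$;
\item[(D2)] if there are $s$ pieces, $s_j$ of them with largest layer $j$, each
bin receives at most $s/\gamma+1$ layers, at least $s_j/\gamma-2$ of them equal
to $j$;
\item[(D3)] each bin receives at most $s'/\gamma+1$ layers from a type with
$s'$ members.
\end{itemize}
For (D1), note that a member of a block takes up at most the average room of
the preceding block.

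\medskip
\noindent{\bf Filling.}
We fill the bins one after the other, \emph{taking} points from the head of the
queue. In each bin we first set aside room $Nq^{e-2}$, and then use points of
three kinds.
\begin{itemize}
\item[(i)] As long as it fits in the rest of the bin, each point gives its
largest layer. These points are called \emph{plain}.
\item[(ii)] If some of that room remains, the next point gives the largest of
its layers that fits. By \eqref{v}, what then remains is less than
$\mu^{e-2}$.
\item[(iii)] Further points give the layer $1$ until the whole bin is full.
\end{itemize}
So each bin contains at least $Nq^{e-2}$ layers equal to $1$, and takes at most
$(N+1)q^{e-2}$ points which are not plain.

\begin{defn}
Suppose that this can be carried out. The layers in bin $a$, regarded as
multiplicities and keeping their labels, form a candidate in degree $t-a$ on
$X_{e-1}$, without pieces. These $\gamma$ candidates are the \emph{traces} of
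the step. The \emph{derivative} of $Z$ is obtained by turning the points taken
into pieces and deleting all the layers that were given. It is a candidate in
degree $t-\gamma$.
\end{defn}

\begin{lem}\label{horace}
Let $\gamma=1$ or $\gamma\ge3$. If $e=2$, suppose that each label occurs at
most $\delta$ times in each trace. If the traces and the derivative are
winning, so is $Z$.
\end{lem}

\begin{proof}
Given a realisation, let $W$ consist of the pieces and of the points not taken.
For each point taken let $Y_i$ be $X_e^0$ or its intersection with the
appropriate carrier. Choose $z_i$ generic in $Y_i\cap H$, or among the unused
points if this set is finite. Condition 2 of Lemma \ref{diff} holds because the
derivative is winning.

The scheme in condition 1 has degree $P_e(t)-P_e(t-\gamma)$, so that condition
says that $H^0(\F_e(t))$ evaluates surjectively on it. By Lemma \ref{break} we
may check this when $H$ is a union of generic hyperplanes
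$H_0,\dots,H_{\gamma-1}$, with bin $a$ placed on $H_a$. Since the traces are
winning, a section in the kernel is divisible by the equations of
$H_0,H_1,\dots$ in turn.
\end{proof}

A \emph{run} is a sequence of steps, each applied to the preceding derivative,
with the same $N$. Before a step we may \emph{insert} points of the queue, that
is, specialise them to the front as pieces $D(\mu,0)$. We may also break the
front, keeping one component as the new front.

A point is \emph{alive} while it is in the queue or has layers left on the
front. Its multiplicity means the one it had in the queue. A point of
multiplicity $\mu$ taken at step $i$ gives one layer at each of the steps
$i,\dots,i+\mu-1$. At step $i+a$ this layer is $\mu-a$ if the point is plain,
and in any case it is $\mu-a$ or $\mu-a+1$ when $a\ge1$.

\begin{lem}\label{room}
Let $A$ be large in terms of $P_n$ and $N$. Suppose that, at a step of a run,
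the points alive have multiplicity at most $\mu$, where $2\le\mu\le q$, that
\begin{equation}\label{size}
t\ge A\gamma\mu,\qquad t^{e-1}\ge Aq^{e-2}\mu^e,
\end{equation}
and that one of the following holds:
\begin{itemize}
\item it is the first step, and $\Sigma\le\gamma t^{e-1}/A$;
\item the preceding step had parameters $\gamma^-\le\gamma+\gamma/(A\mu)$ and
$q^-\le2q$, and the points inserted since then have a trace of degree at most
$\gamma t^{e-1}/(A\mu)$.
\end{itemize}
Then the step can be carried out, and each bin takes at least $(N+2)q^{e-2}$
plain points. The pieces and the points taken have total degree
$O(\mu\gamma t^{e-1})$, with a constant depending only on $P_n$ and $N$. The
remaining queue has degree at least $P_e(t)/2$.
\end{lem}

\begin{proof}
Write $P=P_{e-1}(t)$ and $\eta=1/(A\mu)$. By \eqref{size}, all the capacities
in this step and the preceding one are $P(1+O(\eta))$, and
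$q^{e-2}\mu^{e-1}=O(\eta P)$.

In the second case, the layers given at the preceding step took up room at most
$\gamma P(1+O(\eta))$. By \eqref{v}, the trace of a piece that gave its largest
layer has since been multiplied by at most $1-1/\mu$. The points of kinds (ii)
and (iii) from that step, and the inserted points, have a trace of degree
$O(\eta\gamma P)$. Hence
$$\Sigma\le\gamma P\,(1-1/\mu+O(\eta)).$$
This also holds in the first case, since $\mu\ge2$. By (D1), for $A$ large each
bin has free room at least $P/2\mu\ge(2N+2)q^{e-2}\mu^{e-1}$ after the
distribution. This gives the number of plain points, provided the queue does
not run out.

A piece or a plain point has degree at most $\mu$ times the room it takes up.
So at any moment of the filling, the pieces and the points taken have degree at
most
$$\gamma\mu P+\gamma(N+1)q^{e-2}\mu^e=O(\mu\gamma t^{e-1})=O(t^e/A).$$
This is at most $P_e(t)/2$, while the total degree is $P_e(t)$.
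\end{proof}

\begin{lem}\label{layers}
Suppose that in steps $i_0,\dots,i$ points are taken in order of non-increasing
multiplicity. Let $E_s$ be the maximum of $i'+\mu$ over the points taken at a
step $i'\in[i_0,s]$, where $\mu$ is the multiplicity. At step $i$ these points
give layers at most $E_i-i+1$. If $j\ge1$ and $E_{i_0}\le i+j<E_i$, there is a
step in $[i_0,i-1]$ all of whose plain points give the layer $j$ at step $i$.
\end{lem}

\begin{proof}
The first assertion is clear. Let $s$ be least with $E_s>i+j$, so that
$i_0<s\le i$. Some point taken at step $s$ has multiplicity at least
$i+j+1-s$. The points taken at step $s-1$ have at least this multiplicity
because of the order, and no more because $E_{s-1}\le i+j$.
\end{proof}

\section{Spread candidates}

\subsection{Balanced sets}

A finite set $S$ of points is \emph{$(q,K)$-balanced} if each label occurs in
it at most $K(1+|S|/q)$ times. Here $q$ and $K$ are positive integers. A
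disjoint union of $b$ such sets, together with any unlabelled points, is
$(q,bK)$-balanced.

\begin{lem}\label{order}
A $(q,K)$-balanced set can be ordered so that all its intervals are
$(q,6K)$-balanced.
\end{lem}

\begin{proof}
Sort $S$ by label, deal it cyclically into $\lceil|S|/q\rceil$ piles, and
concatenate the piles. A label occurs at most $2K$ times in a pile. If there is
more than one pile, each has at least $q/3$ elements. So an interval $I$ meets
at most $2+3|I|/q$ piles.
\end{proof}

The next definition involves positive integers $N_1,\dots,N_{n-1}$, to be
chosen in Proposition \ref{spread}. The \emph{class} $j$ of a candidate is the
set of its points of multiplicity $j$.

\begin{defn}
Let $2\le e<n$. A candidate on $X_e$ without pieces is \emph{$(q,K)$-spread} if
\begin{itemize}
\item[(a)] it has at most $Kq^e$ points, of multiplicities at most $q$;
\item[(b)] each class is $(q,K)$-balanced;
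\item[(c)] either all its points are simple, or else class $1$ is large and so
are all but at most $2(n-e)$ of the classes up to the largest multiplicity.
\end{itemize}
Here \emph{large} means having at least $N_eq^{e-1}$ points. A candidate on
$X_1$ without pieces is \emph{$(q,K)$-spread} if each label occurs at most $K$
times, and either all its points or at least $N_1$ of them are simple.
\end{defn}

\begin{prop}\label{spread}
The integers $N_e$ can be chosen so that the following holds. For each $K$, if
$\delta$ is large enough, then for all $q$ and all $e<n$ every $(q,K)$-spread
candidate on $X_e$ is winning.
\end{prop}

\subsection{The induction step}

The case $e=1$ is treated in \S\ref{curves}. Let $e\ge2$, put $N=N_{e-1}$, and
take $A$ from Lemma \ref{room}. We choose $N_e\ge2N$ below, independently of
$K$. Let $Z$ be $(q,K)$-spread, with largest multiplicity $\bar\mu$.

Order each class by Lemma \ref{order}, and arrange the classes in the queue by
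decreasing multiplicity. We make a run with $\gamma=1$ and the given $q$. If
$e\ge3$ and $\bar\mu\ge2$, we insert the first $Nq^{e-2}$ points of each large
class before step $1$. There is no other insertion. We first consider the steps
at which some multiple point is alive.

\medskip
\noindent{\bf The steps can be carried out.}
Let $\mu\ge2$ be the largest multiplicity of a point alive. Let $t'$ be the
degree when this point was taken or inserted, or $t'=t$ if it is still in the
queue. At that time no point of multiplicity less than $\mu$ had been taken. So
(c) gives $P_e(t')\ge c_1N_eq^{e-1}\mu^{e+1}$, with $c_1>0$ depending only on
$n$. As $t\ge t'-\mu$, for $N_e$ large we get
$$t\ge AN\,(q^{e-1}\mu^{e+1})^{1/e},\qquad
t^{e-1}\ge AN\,q^{e-2}\mu^e(q/\mu)^{1/e}\ge AN\,q^{e-2}\mu^e.$$
At the first step $\Sigma\le Nq^{e-2}\mu^e$. Thus Lemma \ref{room} applies
throughout.

We now show that the trace of such a step $i$ is $(q,O(1))$-spread. In the rest
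of this subsection, implied constants may depend on $K$, but not on $q$, $Z$
or $\delta$.

\medskip
\noindent{\bf The number of points.}
Let $\mu_0$ be the multiplicity of the last point taken at step $i$. The
remaining queue has degree between $P_e(t)/2$ and $Kq^e\mu_0^e$, so
$t=O(q\mu_0)$. Consider a point of the trace which was neither inserted nor
taken at step $i$ as a point of kind (ii) or (iii). Its multiplicity was at
least $\mu_0$, so it gives a layer at least $\mu_0/2$ either at step $i$ or at
step $i-\lfloor\mu_0/2\rfloor$. Both capacities are $O((q\mu_0)^{e-1})$, so
there are $O(q^{e-1})$ such points. The other points of the trace also number
$O(q^{e-1})$. This proves (a).

\medskip
\noindent{\bf The labels.}
Let $\mu_1$ be the largest multiplicity of a point, not inserted, that gives a
layer at step $i$. A point of multiplicity at least $\mu_1/2$ taken after it,
and by step $i$, gives a layer at step $i$ or at step $i-\lceil\mu_1/2\rceil$.
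So there are $O(q^{e-1})$ such points. They include all the points of the queue
in the classes strictly between $\max(\mu_0,\mu_1/2)$ and $\mu_1$. By (c) there
are only $O(1)$ such classes, and therefore $\mu_1-\mu_0=O(1)$.

If $e=2$, the points of class $\mu$ in the trace are those taken in the last
$\mu$ steps. So the trace comes from $O(1)$ intervals of classes and has $O(q)$
points. Each label then occurs $O(1)$ times. The trace contains $N_1$ simple
points, so it is spread.

If $e\ge3$, a point of class $\mu$ giving the layer $j$ was taken at one of the
steps $i$, $i-\mu+j$, $i-\mu+j-1$. Points of the same class and kind taken at
the same step form an interval and give the same layer. The inserted points
contribute at most one more interval. So class $j$ of the trace is a disjoint
union of $O(1)$ intervals of classes, which proves (b).

\medskip
\noindent{\bf The multiplicities.}
Let $e\ge3$. Class $1$ of the trace is large by construction. If
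$i+j\le\bar\mu+1$, the inserted points of class $i+j-1$ make class $j$ large,
with at most $2(n-e)$ exceptions. If $\bar\mu+1<i+j<E_i$, class $j$ is large by
Lemma \ref{layers}, with $i_0=1$, and Lemma \ref{room}. The only other possible
values are $j=E_i-i$ and $j=E_i-i+1$. This proves (c).

\medskip
\noindent{\bf End of the run.}
When no multiple point is alive, the front is empty, the queue is an interval
of class $1$, and $t=O(q)$. We continue with $N=0$, so that each trace consists
of the next $P_{e-1}(t)$ simple points. These traces are $(q,O(1))$-spread. At
$t=0$ there remain $P_e(0)$ simple points. For $\delta$ large, this last
candidate is winning by Lemma \ref{erase}, and all the traces are winning by
induction. By Lemma \ref{horace}, $Z$ is winning.

\subsection{The proposition in dimension one}\label{curves}

Let $g$ be the arithmetic genus of $X_1$, and put $N_1=\max(g,1)$. For
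$\delta\ge K$, Lemma \ref{erase} allows us to forget the labels, and settles
the case where all the points are simple. That case shows that
$$\{\xi\in\operatorname{Pic}^{P_1(t)}(X_1):\ H^0(\F_1(t)\otimes\xi^{-1})=0\}$$
is a non-empty open subset of an irreducible variety of dimension $g$.

The dualising sheaf of $X_1$ is torsion-free, so $g$ generic points form a
divisor with $h^1=0$ and $h^0=1$. Hence $(X_1^0)^g\to\operatorname{Pic}^g(X_1)$
is generically finite, and therefore dominant. A generic divisor of degree
$P_1(t)$ with at least $g$ simple points thus has its class in the open set
above. This completes the proof of Proposition \ref{spread}.\qed

\section{The reserve}

Put $N=N_{n-1}$. We choose integers $A$, $B$, $\delta$, $C$ in this order, each
large in terms of the preceding ones. Let $d\ge Cm^2$, and let $Z$ be a generic
union of points of multiplicity at most $m$ on $X$, of degree $P_n(d)+s$ with
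$0\le s<m^n$. We construct a run for $Z$.

\medskip
\noindent{\bf The initial candidate.}
Specialise $s$ of the points to the front, and replace each of them, $z^\mu$,
by its subscheme $D_z(\mu,1)$ of colength one. The degree is now $P_n(d)$.

Let $M$ be the largest power of two, possibly $1$, such that at least $2BM^n$
of the other points have multiplicity in $[M,2M)$. The points in the dyadic
ranges that fail this condition have total degree $O(Bm^{2n})$, so $M$ exists.
Among the points with multiplicity in $[M,2M)$ choose disjoint sets: a
\emph{buffer} of $BM^n$ points and, for each power of two $u<M$, a set $R_u$ of
$Bu^n$ points.

The queue begins with the points of multiplicity at least $2M$, followed by the
other points not chosen. It ends with the \emph{tail}: the buffer, in order of
non-increasing multiplicity, and then $R_{M/2},\dots,R_2,R_1$. The tail has
degree $O(BM^{2n})$.

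\medskip
\noindent{\bf The steps.}
Put $t_1=d$ and
$$\gamma_i=\lfloor\sqrt{t_i}\rfloor+\delta\max(2M-i,0),\qquad
q_i=\lfloor\sqrt{t_i}/2A\rfloor,\qquad t_{i+1}=t_i-\gamma_i.$$
After step $i$ we break the front into a new front of degree $\gamma_{i+1}$, a
carrier $G_i$ if $i<2M$, and possibly some hyperplanes. The hyperplanes receive
nothing and are forgotten.

Before each of the first $u$ steps we insert $Bu^{n-1}$ points of $R_u$, in
order of non-decreasing multiplicity. A point of multiplicity $\mu$ inserted
before step $i$ has become a fat point of multiplicity $u$ after step
$\lambda=i+\mu-u-1<2M$. We place it on $G_\lambda$ and return it to $R_u$ in
the queue, as a point of multiplicity $u$ with label $\lambda$. All other
pieces go to the new front.

Two points of $R_u$ inserted before different steps have different values of
$i+\mu$. So each label occurs at most $Bu^{n-1}$ times in $R_u$, and $R_u$ is
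$(u,1)$-balanced. We order it by Lemma \ref{order}. The labelled sets $R_u$
form the \emph{reserve}. The run stops when no multiple point is alive.

\begin{lem}\label{runs}
Every step satisfies the hypotheses of Lemma \ref{room}, with $\mu$ the largest
multiplicity alive. No point of the tail is taken during the first $3m$ steps.
\end{lem}

\begin{proof}
We argue by induction on the step. For $C$ large we have
$\gamma_i\le2\sqrt d$, so any $3m$ consecutive steps lower $t$ by at most
$d/4$. It follows that $\gamma_i\le2\sqrt{t_i}$ for all $i$. A step lowers
$\sqrt t$ by at most $2$, and by at most $1$ if $i\ge2M$. Note that
\eqref{size} and $q^-\le2q$ follow from $\mu\le q$.

Suppose that $t\ge d/4$. Then $\mu\le m\le q$ and
$\gamma^--\gamma\le\delta+2\le\gamma/(Am)$. The points inserted before the step
have a trace of degree at most $Bm^{2n-2}$, and the $s$ initial pieces one of
degree at most $m^{2n-1}$. As $\gamma t^{n-1}/m^{2n-1}$ is as large as we wish,
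the hypotheses hold. The remaining queue has degree at least $P_n(t)/2$, which
exceeds that of the tail. This gives the last assertion.

Suppose now that $t<d/4$, so that $i>3m$. The initial pieces, the sets $R_u$
and the points of multiplicity at least $2M$ have total degree $O(Bm^{2n})$.
The last of these points was therefore taken in degree at least $d/2$, and none
of them is still alive. Thus $\mu<2M$.

Consider a point alive of multiplicity $\mu\ge2$. Let $t'$ be the degree when
it was taken, necessarily after step $2m$, or $t'=t$ if it is in the queue.
Behind it there were then $Bu^n$ points of multiplicity at least $u$, for some
$u\ge\mu/4$. These are the buffer if the point is not in the tail, $R_{M/2}$ if
it is in the buffer, and $R_{\mu/2}$ if it is in the reserve. So
$P_n(t')\ge Bu^{2n}/n!$, and for $B$ large $\sqrt{t'}\ge(2A+1)\mu$. Hence
$\sqrt t\ge2A\mu$. This gives $\mu\le q$ and
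$\gamma^--\gamma\le1\le\gamma/(A\mu)$.
\end{proof}

\begin{lem}\label{traces}
There is $K$, independent of $\delta$, $C$, $m$, $d$ and $Z$, such that at
every step where a labelled point gives a layer, all the traces are
$(q,K)$-spread.
\end{lem}

\begin{proof}
Let $i_0-1$ be the last step that takes a point outside the tail. By Lemma
\ref{room} its degree satisfies $t=O(B^{1/n}M^2)$, with a constant independent
of $B$. In particular $t<d/4$, so from then on $\gamma=\lfloor\sqrt t\rfloor$
and all multiplicities are less than $2M$. Counting both the layers given and
those left on the front, the points taken in steps $i_0-1,\dots,i_0+2M$ have
total degree
$$O(M\gamma t^{n-1})=O(B^{1-1/(2n)}M^{2n}).$$
For $B$ large this is less than the degree of the buffer. So a step $i$ as in
the statement has $i>i_0+2M$, and only points of the tail are alive at it.

From now on $t,\gamma,q$ refer to step $i$, and implied constants may depend on
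$A$ and $B$. Let $\mu_0$ be the multiplicity of the last point taken. The
remaining queue has degree $O(\mu_0^{2n})$, so $q=O(\mu_0)$ by Lemma
\ref{room}. The sets $R_u$ represented in the traces have $\mu_0\le u\le q$.
There are $O(1)$ of them, and their intervals are $(q,O(1))$-balanced.

At most $2Bq^n$ points are alive, and $\gamma\ge q$. So by (D2) a bin receives
$O(q^{n-1})$ layers in the distribution. As $t=O(q^2)$ and $q=O(\mu_0)$, it
also takes $O(q^{n-1})$ points in the filling. This proves (a).

If $n=2$, each label occurs at most $2Bq$ times among the points alive. By (D3)
it occurs $O(1)$ times in a bin after the distribution. The filling adds $O(1)$
intervals of the sets $R_u$, with $O(q)$ points. So each label occurs $O(1)$
times in each trace. Each trace has $N_1$ simple points, and we are done.

Let $n\ge3$, and let $s_j$ pieces have largest layer $j$. Those from $R_u$ were
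taken at step $i-u+j$ or $i-u+j-1$, when there were at most $\gamma+q\le2\gamma$
bins. So the labelled ones form $O(\gamma)$ intervals, and a label occurs
$O(\gamma+s_j/q)$ times among them. By (D2) and (D3), the layers $j$ distributed
to any one bin form a $(q,O(1))$-balanced set. The filling adds $O(1)$
intervals of labelled points, which proves (b).

Finally $E_{i_0}<i_0+2M<i$, and $\gamma$ and $q$ do not increase along the run.
By Lemmas \ref{layers} and \ref{room}, $s_j\ge\gamma(N+2)q^{n-2}$ for all
$1\le j<E_i-i$, while no layer exceeds $E_i-i+1$. By (D2), all but two of the
classes of each trace are large. Class $1$ is large by construction. This
proves (c).
\end{proof}

\section{Proof of the theorem}

\subsection{Reduction to a proposition}

\begin{prop}\label{final}
For $X$ and $\F$ as in \S2 there is $C$ with the following property. If
$d\ge Cm^2$ and $Z$ is a generic union of points of multiplicity at most $m$
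with $\deg Z\ge P_n(d)$, no nonzero section of $\F(d)$ vanishes on $Z$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
We may suppose the field algebraically closed. Embed $X$ by a power $\LL^b$,
and treat the sheaves $\F\otimes\LL^a$, $0\le a<b$, separately. Each is
torsion-free of rank one, so it embeds in some $\OO_X(c)$, and it is
$0$-regular after a fixed twist. We are thus in the situation of \S2. If
$\deg Z\ge P_n(d)$, the restriction map is injective by the proposition.
Otherwise we add generic simple points until the degree is $P_n(d)$. The map
becomes bijective, so the original map is surjective.

For the corollary, choose $C'$ so that the map is injective in $b$ consecutive
degrees starting from $Cm^2$. Multiplication by a nonzero section of $\LL^b$
gives injectivity in all lower degrees.
\end{proof}

\subsection{Proof of the proposition}

We use induction on $n$. After discarding points we have
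$\deg Z<P_n(d)+m^n$, and we can make the run of \S6. Choose
$\delta\ge\max(2B,K)$ large enough for Proposition \ref{spread} with the $K$ of
Lemma \ref{traces}. When $n=2$, a label is borne by at most
$2Bq_i\le\delta\gamma_{i+1}$ pieces after step $i$, so they fit on the new
front.

At a step involving a labelled point, the traces are winning by Lemma
\ref{traces} and Proposition \ref{spread}. At any other step they are generic
unions of points of multiplicity at most $q$, in degrees at least
$t/2\ge2A^2q^2$. If $n\ge3$, they are winning by induction, provided $2A^2$ is
at least the constant for $(X_{n-1},\F_{n-1})$. If $n=2$, they contain $N_1$
simple points and are winning by \S\ref{curves}.

The last candidate consists of simple points, at most $B$ of them labelled. It
is winning by Lemma \ref{erase}. We go back along the run, using Lemma
\ref{horace} for the steps, Lemma \ref{break} for the changes of front, and
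semicontinuity for the insertions. It follows that the initial candidate is
winning. It is a subscheme of a specialisation of $Z$, and the proposition
follows.\qed

\begin{rem}
The constant in Proposition \ref{final} depends only on $P_n$ and on the
arithmetic genus of $X_1$. For $\PP^n$ it depends only on $n$, and not on the
characteristic. The exponent $2$ is the limit of this argument. A step frees
only a proportion of order $1/m$ of the front, so a component can be broken off
only if $\gamma$ is at least of order $m$, and a point stays on the front for
$m$ steps.
\end{rem}

\section{Proof of the differential lemma}

This is the argument of \cite[\S8]{AH}, written for fat points. If $j_i=\mu_i$,
specialise $w_i$ to $z_i$ and include $z_i^{\mu_i}$ in $W$. So assume
$j_i<\mu_i$ for all $i$, and choose positive integers $\ell$ and $b_i$ with
$b_i(\mu_i-j_i)=\ell$. At $z_i$ take formal coordinates $(x,y)$, with
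$x=(x_1,\dots,x_{e-1})$, such that $H$ is $y=0$ and the $y$-axis lies in $Y_i$.
Specialise $w_i$ to the point $(0,\eps^{b_i})$, defined over the field of
Laurent series in $\eps$.

If the conclusion fails, there is a series $F=\sum_{a\ge0}F_a\eps^a$ with
multiplicity at least $\mu_i$ at each of these points, where the $F_a$ are
sections of $\F_e(t)$ vanishing on $W$ and $F_0\ne0$. Dropping the index $i$, we
can write near $z_i$
$$F=\sum_\alpha x^\alpha f_\alpha(y,\eps),\qquad
f_\alpha=(y-\eps^b)^{\mu-|\alpha|}g_\alpha\quad(|\alpha|<\mu),$$
with power series $g_\alpha(y,\eps)$.

For $|\alpha|<j$ we have $b(\mu-|\alpha|)>\ell$, so $\eps^{\ell+1}$ divides
$f_\alpha(0,\eps)$. By condition 1, the sections $F_0,\dots,F_\ell$ are
divisible by $h$. Thus $\eps^{\ell+1}$ divides $f_\alpha(0,\eps)$ for every
$\alpha$. For $j\le|\alpha|<\mu$ we have $b(\mu-|\alpha|)\le\ell$, and so
$g_\alpha(0,0)=0$.

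The coefficient of $x^\alpha$ in $F_0/y$ is therefore divisible by
$y^{\mu-|\alpha|}$ if $j\le|\alpha|<\mu$, and by $y^{\mu-|\alpha|-1}$ if
$|\alpha|<j$. This says that $F_0/h$ vanishes on $D_{z_i}(\mu_i,j_i)$. It also
vanishes on $\operatorname{Res}W$. Condition 2 gives $F_0=0$, a
contradiction.\qed

\begin{thebibliography}{CM}

\bibitem[AH]{AH} J. Alexander and A. Hirschowitz, \emph{An asymptotic vanishing
theorem for generic unions of multiple points}, Invent. Math. 140 (2000),
303--325. Section numbers refer to arXiv:alg-geom/9703037.

\bibitem[CM]{CM} C. Ciliberto and R. Miranda, \emph{Linear systems of plane
curves with base points of equal multiplicity}, Trans. Amer. Math. Soc. 352
(2000).

\bibitem[DJ]{DJ} M. Dumnicki and W. Jarnicki, \emph{New effective bounds on the
dimension of a linear system in $\PP^2$}, J. Symbolic Comput. 42 (2007).

\bibitem[E]{E} L. \'Evain, \emph{Computing limit linear series with
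infinitesimal methods}, Ann. Inst. Fourier 57 (2007), 1947--1974.

\bibitem[H]{H} J. Harris, \emph{Galois groups of enumerative problems}, Duke
Math. J. 46 (1979).

\bibitem[I]{I} A. Ito, \emph{Nagata's conjecture and multipoint Seshadri
constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[J]{J} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et
applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[M]{M} T. Mignon, \emph{An asymptotic existence theorem for plane
curves with prescribed singularities}, J. Algebraic Geom. 10 (2001).

\bibitem[O]{O} OpenAI, \emph{Nagata's conjecture for plane curves};
\emph{Maximal Seshadri constants on arbitrary polarized surfaces};
\emph{Maximal multipoint Seshadri constants in higher dimensions};
\emph{Maximal multipoint Seshadri constants in positive characteristic},
preprints, September--October 2026, github.com/openai/math.

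\end{thebibliography}

\end{document}
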